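\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\pc}{{\sf pc}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fw}{\overrightarrow{C}}
\newcommand{\bw}{\overleftarrow{C}}
\newcommand{\prob}{\textsc{Hamiltonian Cycle Below CE}}

\begin{document}

\title{Hamiltonian Cycle below Chv\'atal--Erd\H{o}s Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a 1972 theorem of Chv\'atal and Erd\H{o}s, a graph $G$ on $n\geq 3$ vertices is Hamiltonian whenever its independence number $\alpha(G)$ is at most its connectivity $\kappa(G)$. We show that Hamiltonicity of graphs with $\alpha(G)\leq\kappa(G)+k$ can be decided in time $f(k)\cdot n^{\Oh(1)}$. Fixed-parameter tractability was previously known for the larger parameter $\alpha(G)$. The algorithm rests on a new structure theorem: if $\kappa(G)\geq ck^7$ for an absolute constant $c$, then such a graph is Hamiltonian unless, for some nonempty vertex set $S$, the graph $G-S$ cannot be covered by at most $|S|$ disjoint paths.
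\end{abstract}

\section{Introduction}\label{sec:intro}

A cycle is Hamiltonian if it visits every vertex of the graph. One of the best-known sufficient conditions for such a cycle compares the independence number $\alpha(G)$ with the vertex connectivity $\kappa(G)$.

\begin{theorem}[Chv\'atal and Erd\H{o}s~\cite{CE}]\label{thm:CE}
Every graph $G$ with at least three vertices and $\alpha(G)\leq\kappa(G)$ is Hamiltonian.
\end{theorem}

We study graphs whose connectivity falls short of this condition by at most $k$. As far as we know, it was open whether their Hamiltonicity can be decided in polynomial time for every fixed $k$. We prove that the problem is fixed-parameter tractable (FPT). Since $\alpha(G)$ is hard to compute, we do not assume that the input satisfies $\alpha(G)\leq\kappa(G)+k$. Instead, the algorithm may return a certificate that it does not.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
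\prob\\[2pt]
\begin{tabular}{@{}lp{0.86\textwidth}@{}}
\emph{Input:} & An $n$-vertex graph $G$ and a positive integer $k$.\\
\emph{Task:} & Find a Hamiltonian cycle of $G$, or correctly report that there is none, or find an independent set of size $\kappa(G)+k+1$.
\end{tabular}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:main}
\prob{} can be solved deterministically in time $2^{2^{k^{\Oh(1)}}}\cdot n^{\Oh(1)}$.
\end{theorem}

Running the algorithm for $k=1,2,\ldots$ decides Hamiltonicity at the latest when $k$ reaches $\alpha(G)-\kappa(G)$. The same approach computes $\pc(G)$, the minimum number of disjoint paths covering $V(G)$. Indeed, let $n\geq2$ and $1\leq p\leq n$, and add $p$ universal vertices to $G$. This keeps the independence number and raises the connectivity by $p$, and the new graph is Hamiltonian exactly when $\pc(G)\leq p$.

\begin{corollary}
\textsc{Hamiltonian Cycle}, \textsc{Hamiltonian Path}, and \textsc{Path Cover} are FPT parameterized by $\max\{1,\alpha(G)-\kappa(G)\}$.
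\end{corollary}

Ore's condition~\cite{Ore} asks that any two nonadjacent vertices have degree sum at least $n$. Bondy~\cite{Bondy} observed that it implies $\alpha(G)\leq\kappa(G)$. If the degree sums are at least $n-k$, then adding $k$ universal vertices restores Ore's condition, and so $\alpha(G)\leq\kappa(G)+k$.

\begin{corollary}\label{cor:Ore}
\textsc{Hamiltonian Cycle} is FPT parameterized by $k$ on $n$-vertex graphs in which any two nonadjacent vertices have degree sum at least $n-k$.
\end{corollary}

The core of the paper is the following polynomial-time reduction to a path cover problem.

\begin{theorem}\label{thm:reduction}
There are a constant $c$ and a polynomial-time algorithm that, given a graph $G$ and an integer $k\geq1$ with $\kappa(G)\geq ck^7$, finds
\begin{itemize}
\item[(i)] a Hamiltonian cycle of $G$, or
\item[(ii)] an independent set of size $\kappa(G)+k+1$, or
\item[(iii)] a set $S\subsetneq V(G)$ with $|S|\geq\kappa(G)$ such that every cover of $G-S$ by at most $|S|$ disjoint paths can be turned into (i) or (ii) in polynomial time.
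\end{itemize}
\end{theorem}

A graph is \emph{path-tough} (see~\cite{DNS}) if $\pc(G-S)\leq|S|$ for every nonempty $S\subsetneq V(G)$. Every Hamiltonian graph is path-tough. By Theorem~\ref{thm:reduction}, the converse holds near the Chv\'atal--Erd\H{o}s condition.

\begin{corollary}\label{cor:tough}
A graph $G$ with $\kappa(G)\geq ck^7$ and $\alpha(G)\leq\kappa(G)+k$, where $k\geq 1$, is Hamiltonian if and only if it is path-tough.
\end{corollary}

On the other hand, the problem is hard as soon as $k$ may be a small power of the connectivity.

\begin{theorem}\label{thm:hard}
For every $\varepsilon>0$, \textsc{Hamiltonian Cycle} is NP-hard on graphs $G$ with $\alpha(G)\leq\kappa(G)+\kappa(G)^{\varepsilon}$.
\end{theorem}

\medskip\noindent\textbf{Comparison with earlier work.}
The closest work is by Fomin, Golovach, Jedli\v{c}kov\'a, Kratochv\'il, Sagunov, and Simonov~\cite{FGJKSS}. They proved that \textsc{Hamiltonian Cycle} is FPT parameterized by $\alpha(G)$, and they gave an algorithm for path covers below the Gallai--Milgram bound $\pc(G)\leq\alpha(G)$. Their first result solves our problem when $\kappa(G)$ is bounded. Their second result solves it when $G$ has $\kappa(G)$ universal vertices. We use both as black boxes, and they are the only non-polynomial steps of our algorithm. What we add is that an arbitrary highly connected instance is either solved directly or contains a set that behaves like a set of universal vertices.

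For minimum degree at least $n/2-k$, H\"aggkvist~\cite{Haggkvist} reduced Hamiltonicity to a path cover problem of the kind in Theorem~\ref{thm:reduction}(iii). Jansen, Kozma, and Nederlof~\cite{JKN} turned this into a $2^{\Oh(k)}\cdot n^{\Oh(1)}$-time algorithm; see also~\cite{FGSS-Dirac}. Corollary~\ref{cor:Ore} covers these graphs, with a worse dependence on $k$. The arguments of~\cite{Haggkvist,JKN} need degrees close to $n/2$, whereas we allow $n$ to be arbitrarily large compared to $\kappa(G)$.

On the combinatorial side, Bigalke and Jung~\cite{BJ} treated $k=1$: a $1$-tough graph with $\kappa(G)\geq3$ and $\alpha(G)\leq\kappa(G)+1$ is Hamiltonian or is the Petersen graph. (A graph is $1$-tough if deleting a nonempty set $S$ never leaves more than $|S|$ components.) Already for $k=2$ there are non-Hamiltonian $1$-tough graphs of arbitrarily large connectivity; see~\cite{OS}. Corollary~\ref{cor:tough} identifies the obstruction for every $k$, provided that the connectivity is large.

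Our strategy comes from the algorithm of Fomin, Golovach, Sagunov, and Simonov~\cite{FGSS-EG} for long cycles above the Erd\H{o}s--Gallai bound. They enlarge a cycle until a dense subgraph appears, show that a small linear forest can be completed to a cycle through this subgraph, and so reduce the problem to finding a few segments outside it. Their dense subgraph is supplied by the average degree. We have to extract ours from independence and connectivity alone, and this is the main difficulty.

\section{Overview of the proof}\label{sec:overview}

The model example consists of $\kappa$ universal vertices joined to $\kappa+1$ disjoint cliques of arbitrary sizes. We show that if a cycle cannot be enlarged by our exchanges, then the graph resembles this example. The resemblance is strong enough to decide Hamiltonicity.

\medskip\noindent\textbf{Identifying the dense subgraph.}
Let $H$ be a component outside the current cycle. Call its neighbors on the cycle \emph{ports}, and let $a_j$ be the successor of the $j$th port. As in the proof of Theorem~\ref{thm:CE}, the vertices $a_j$ are independent. There are at least $\kappa$ of them, so they dominate the cycle up to a part with independence number at most $k$. Along a dominated piece of the cycle, the neighborhoods in $\{a_0,a_1,\ldots\}$ can move only in one direction, and we show that they move rarely. It follows that, for a typical $j$, the vertices $a_{j-1}$ and $a_j$ have almost the same neighbors. (In the actual proof, each $a_j$ is replaced by a clique containing it.)

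This gives a path whose two ends have almost $\kappa$ common neighbors. We take these neighbors as new ports and apply the same argument again. This time one successor is adjacent to all ports, which forces many further edges. We conclude that almost all intervals between ports are cliques adjacent to almost all ports.

\medskip\noindent\textbf{Routing.}
The cliques and the ports form a nearly complete bipartite structure. In it, any collection of paths with suitable ends can be joined into one cycle, provided that there are as many paths as cliques. Using this property, we either enlarge the cycle or find a set $S$ of about $\kappa$ vertices whose deletion leaves about $\kappa$ cliques as components.

\medskip\noindent\textbf{Final steps.}
The rest of $G-S$ has independence number much smaller than $\kappa$. Therefore, any path cover of it can be rerouted so that all paths end in $S$. It remains to test whether $\pc(G-S)\leq|S|$. Since $|S|\geq\kappa\geq\alpha(G)-k$, this is a path cover problem below the Gallai--Milgram bound.

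\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and undirected. For a vertex set $A$, we write $N_G(A)$ for the set of vertices outside $A$ with a neighbor in $A$, and we call these vertices \emph{adjacent} to $A$. If $A$ is nonempty and $A\cup N_G(A)\neq V(G)$, then $|N_G(A)|\geq\kappa(G)$. A \emph{linear forest} is a disjoint union of paths. A one-vertex path is \emph{trivial}, and its vertex counts as both of its ends. A \emph{path cover} is a spanning linear forest. For an oriented cycle $C$, the paths $u\fw v$ and $u\bw v$ lead from $u$ to $v$ along and against the orientation, respectively.

For a clique $Q$ and $q\in Q$, let $Q^q=Q\setminus\{q\}$ if $|Q|\geq2$, and let $Q^q=Q$ otherwise. A spanning path of $Q$ that starts at $q$ can end at any vertex of $Q^q$.

We use two results of Fomin et al. The first is the special case of their Theorem~2 for embeddings of a triangle.

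\begin{proposition}[{\cite[Theorem~2]{FGJKSS}}]\label{prop:alpha}
Given a graph $G$ and an integer $\ell\geq1$, in time $2^{\ell^{\Oh(\ell^2)}}\cdot n^{\Oh(1)}$ one can find a longest cycle of $G$, or report that $G$ has no cycle, or find an independent set of size $\ell$.
\end{proposition}

\begin{proposition}[{\cite[Theorem~1]{FGJKSS}}]\label{prop:GM}
Given a graph $G$ and an integer $k\geq1$, in time $2^{k^{\Oh(k^4)}}\cdot n^{\Oh(1)}$ one can find a path cover with $p$ paths, for some $p$, and either correctly report that $p=\pc(G)$ or find an independent set of size at least $p+k$.
\end{proposition}

The exchange behind Theorem~\ref{thm:CE} allows us to ignore vertices of high degree. A \emph{$d$-skeleton} of a vertex set $U$ is obtained from $U$ by deleting, as long as possible, a vertex with more than $d$ neighbors in the current set. Recall that in a set $Z$ inducing maximum degree at most $d$, the greedy algorithm finds an independent set of size at least $|Z|/(d+1)$.

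\begin{lemma}\label{lem:insert}
Let $U\subseteq U'\subseteq V(G)$, and let $W$ be a $d$-skeleton of $U$. Let $F$ be a linear forest with $p$ paths, or a cycle, in which case we put $p=0$. Suppose that $F$ contains $W\cup(U'\setminus U)$ and that $d\geq\alpha(G[U'])+p$. Then in polynomial time one can find $F'$ with $U'\subseteq V(F')\subseteq U'\cup V(F)$ that is a linear forest with the same ends as $F$, or a cycle, respectively.
\end{lemma}

\begin{proof}
We return the deleted vertices in reverse order. Let $T\subseteq V(F)$ consist of $W\cup(U'\setminus U)$ and the vertices returned so far, and let $v$ be the next vertex. If $v\in V(F)$, nothing has to be done. Otherwise, orient the components of $F$. The vertex $v$ has more than $d$ neighbors $y\in T$. For all but at most $p$ of them, there is a next vertex $y'$ of $T$ along $F$. Two of these next vertices, say $y'$ and $z'$, are adjacent. Delete the edges and internal vertices of the subpaths from $y$ to $y'$ and from $z$ to $z'$, and add $yv$, $vz$, and $y'z'$. The result contains $T\cup\{v\}$, and it is a cycle or a linear forest with the same ends.
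\end{proof}

\medskip\noindent\textbf{Conventions.}
In Sections~\ref{sec:dense}--\ref{sec:reroute}, we fix $G$ and $k\geq1$ with $\kappa=\kappa(G)\geq ck^7$, and we put
\[
\lambda=k\log^2\kappa .
\]
The constants in the $\Oh$-notation are absolute and do not depend on $c$. Since $\lambda^6\leq\kappa^{6/7}\log^{12}\kappa$, we can choose $c$ so that $\lambda^6/\kappa$ is as small as we need.

We argue under the assumption that $\alpha(G)\leq\kappa+k$. This assumption is applied only to independent sets that the proofs construct in polynomial time. If one of them turns out to be too large, the algorithm returns an independent set of size $\kappa+k+1$ and stops. We do not repeat this outcome in the lemmas.

\section{Finding a Dense Family of Cliques}\label{sec:dense}

We apply one argument to two different graphs, so we first state it abstractly.

\begin{definition}
A \emph{frame} consists of a graph $\Gamma$, an oriented cycle $C$ of $\Gamma$, a set $X\subseteq V(C)$ of $m\geq4$ \emph{ports}, and a set $W\subseteq V(C)$ such that
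\begin{itemize}
\item[(i)] $\Gamma$ has no \emph{closing path}, that is, no path that contains $W$ and whose ends are two distinct ports;
\item[(ii)] all but at most six vertices of $W$ have at most $3m$ neighbors in $W$.
\end{itemize}
The frame has \emph{slack} $s\geq1$ if $\alpha(\Gamma)\leq m+s$.
\end{definition}

Fix a frame with slack $s$. Let $x_0,\ldots,x_{m-1}$ be the ports in cyclic order, with indices modulo $m$. By (i), no two ports are consecutive on $C$. Let $I_j$ be the \emph{interval} of vertices strictly between $x_j$ and $x_{j+1}$, and let $a_j$ and $b_j$ be its first and last vertices. The components of $\Gamma-V(C)$ are called \emph{outer}. We define three sets for each $j$.
\begin{itemize}
\item $K_j$ is the longest initial part of $I_j$ that is a clique.
\item The \emph{head} $B_j$ is $K_j$ without its last vertex if $|K_j|\geq2$, and $B_j=K_j$ otherwise. The last vertex of $B_j$ is denoted by $z_j$.
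\item $E_j$ is the union of $(B_j\setminus\{z_j\})\cup\{a_j\}$ and all outer components adjacent to this set.
\end{itemize}
They have the following property.
\begin{equation}\label{eq:enter}
\text{For every $e\in E_j$, there is an $(e,z_j)$-path in $\Gamma[B_j\cup E_j]$ that contains $B_j$.}
\end{equation}

A \emph{$j$-start} is the first vertex of a path in $\Gamma[I_j\cup E_j]$ that contains $I_j$ and ends at $b_j$. All vertices of $B_j\cup E_j$ are $j$-starts, and for the vertices of $B_j$ the path can be chosen inside $I_j$. For $i\neq j$, an edge $a_ia_j$ would give the closing path
\begin{equation}\label{eq:basic}
x_i\bw a_j\;a_i\fw x_j .
\end{equation}
The same path, with the intervals reordered, shows that no edge and no outer component joins $B_i$ and $B_j$. Hence the sets $I_j\cup E_j$ are pairwise disjoint. Applying \eqref{eq:basic} once more, we see that no $i$-start is adjacent to a $j$-start. In particular, $\{a_0,\ldots,a_{m-1}\}$ is independent.

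A vertex of $C$ is \emph{ordinary} if it lies in no head. An ordinary vertex $v$ \emph{sees} $j$ if it is adjacent to $E_j$. In this case we may use $va_j$ as a \emph{virtual edge}. Our paths use at most one virtual edge for each $j$, and when they do, they contain $B_j$ as a subpath. Thus \eqref{eq:enter} turns them into paths of $\Gamma$.

Let $Z$ be the set of ordinary vertices that see no index; it contains no port. As $Z$ has no neighbor among $a_0,\ldots,a_{m-1}$, we have $\alpha(\Gamma[Z])\leq s$. By (ii),
\begin{equation}\label{eq:Z}
|Z\cap W|\leq s(3m+1)+6 .
\end{equation}
A closing path may omit the vertices of $Z\setminus W$. Accordingly, for $v\in V(C)$ we let $v^+$ and $v^-$ be the next and the previous vertex of $C$ \emph{outside $Z\setminus W$}.

\begin{lemma}\label{lem:rules}
The following holds in every frame.
\begin{itemize}
\item[(a)] Let $y$ see $j$, and let $a_l$ with $l\neq j$ lie on $y\fw a_j$. Then $y^-$ is not adjacent to $a_l$, and if $y^-$ is ordinary, it does not see $l$.
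\item[(b)] Let $v,w\notin Z$ be distinct ordinary vertices with $w\neq v^+$. Let $v^+$ see $i$ and let $w^-$ see $j\neq i$, where neither $a_i$ nor $a_j$ lies on $v\fw w$. Then $v$ and $w$ are not adjacent.
\item[(c)] Let $y$ see $i$ and let $z\neq y$ see $j\neq i$. Suppose that $a_i$ and $a_j$ lie on different arcs of $C$ between $y$ and $z$, or that the cyclic order is $y,z,a_i,a_j$. Then $y^-$ and $z^-$ are not adjacent.
\end{itemize}
\end{lemma}

\begin{proof}
In each case, a violation yields a closing path. For (a), it is $x_l\bw y\;a_j\fw y^-\;a_l\fw x_j$. For (b), form the path \eqref{eq:basic} in the cycle $w\fw v\,w$, and replace its edge $a_ja_i$ by $a_j\;w^-\bw v^+\;a_i$. For (c), there are three cyclic orders:
\begin{align*}
y,a_i,z,a_j:&\qquad x_i\bw y\;a_i\fw z^-\;y^-\bw a_j\;z\fw x_j,\\
y,a_j,z,a_i:&\qquad x_j\bw y\;a_i\fw y^-\;z^-\bw a_j\;z\fw x_i,\\
y,z,a_i,a_j:&\qquad x_i\bw z\;a_j\fw y^-\;z^-\bw y\;a_i\fw x_j.\qedhere
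\end{align*}
\end{proof}

Order the vertices of $C$ linearly, starting from $a_j$. Let $Y_j$ be the set of ordinary vertices $y$ that see both an index $g$ with $a_g$ before $y$ and an index $f$ with $a_f$ after $y$.

\begin{lemma}\label{lem:Y}
The set $\{y^-\mid y\in Y_j\}$ is independent. In particular, $|Y_j|\leq\alpha(\Gamma)$.
\end{lemma}

\begin{proof}
Let $y,z\in Y_j$ with $y$ before $z$. Let $g$ and $f$ be as above for $y$, and let $z$ see $g'$ with $a_{g'}$ before $z$. If $a_{g'}$ lies between $y$ and $z$, apply Lemma~\ref{lem:rules}(c) to the indices $g$ and $g'$. Otherwise $a_{g'}$ is before $y$. Then $a_f$ lies between $y$ and $z$, or the cyclic order is $y,z,a_f,a_{g'}$. So Lemma~\ref{lem:rules}(c) applies to $f$ and $g'$.
\end{proof}

Our next goal is to show that $Y_j$ typically contains almost all neighbors of $E_j$. The ordinary vertices of $I_i\cup\{x_{i+1}\}$ form \emph{row} $i$. For a vertex of row $i$, the \emph{height} of an index $j$ is the number $h\in\{1,\ldots,m\}$ with $h\equiv j-i\pmod m$. A \emph{sweep} is a maximal sequence $v,v^+,v^{++},\ldots$ of ordinary vertices outside $Z$. Each sweep lies in one row and is preceded by some $z_j$ or by a vertex of $Z\cap W$. By \eqref{eq:Z}, there are $\Oh(sm)$ sweeps. By Lemma~\ref{lem:rules}(a), heights do not increase along a sweep: every height seen by a vertex is at least every height seen by the next one.

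Let $v$ be a vertex of a sweep that is neither first nor last. Let $g(v)$ be the index of largest height seen by $v^-$, and let $f(v)$ be the index of smallest height seen by $v^+$. If $g(v)=f(v)$, we call $v$ \emph{flat}; then $v^-$, $v$, and $v^+$ see this index and no other. Otherwise, $v$ is \emph{turning}.

An index $j$ is \emph{regular} if
\begin{itemize}
\item[(R1)] $B_j\cup E_j$ is a clique, and every neighbor of $E_j$ in $I_j$ is in $K_j$ or immediately follows $K_j$ on $C$;
\item[(R2)] no flat vertex outside $I_j$ sees $j$.
\end{itemize}
By (R1), the set $E_j$ then has at most three neighbors in $I_j$.

\begin{lemma}\label{lem:regular}
All but at most $4s$ indices are regular.
\end{lemma}

\begin{proof}
Suppose that $j$ violates (R1). We find two nonadjacent $j$-starts using P\'osa's rotations~\cite{Posa}. Assume that all $j$-starts we meet are pairwise adjacent. Then $B_j\cup E_j$ is a clique, so some $e\in E_j$ has a neighbor $y\in I_j$ beyond the vertex $c_j$ that follows $K_j$. Rotating with the edge $ey$ shows that the predecessor of $y$ on $C$ is a $j$-start. If this vertex is not $c_j$, we rotate with its edge to $a_j$ and obtain that its predecessor is a $j$-start. Repeating this, we find that $c_j$ is a $j$-start. So $c_j$ is adjacent to all of $B_j$, as well as to the last vertex of $K_j$. This contradicts the choice of $K_j$.

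Take two nonadjacent $j$-starts for each $j$ violating (R1), and take $a_j$ for every other $j$. This set is independent, so at most $s$ indices violate (R1).

For each $j$ violating (R2), choose a flat vertex $v_j\notin I_j$ that sees $j$. It lies in some interval $I_{\varphi(j)}$ with $\varphi(j)\neq j$. The graph with edges $j\varphi(j)$ has at most one cycle in each component, so it is $3$-colorable. Hence there is a set $J$, containing at least a third of the indices violating (R2), with $\varphi(j)\notin J$ for all $j\in J$. It suffices to show that $|J|\leq s$.

For $j\in J$, we define a vertex $w_j\in I_j$ that is not adjacent to $v_j$. If $B_j$ contains such a vertex, we choose it; it is a $j$-start. Otherwise, consider the longest initial part of $I_j$ consisting of neighbors of $v_j$. It contains $B_j$, and it can be moved between $v_j^-$ and $v_j$ using the virtual edge $v_j^-a_j$. This part is not all of $I_j$, since then moving it into $x_{j+1}\fw x_j$ gives a closing path. Let $w_j$ be the vertex following it. In both cases, after reordering or moving a part of $I_j$, the vertex $w_j$ can take the place of $a_j$ in our closing paths. The moves for different $j\in J$ do not interfere, because $\varphi(J)\cap J=\emptyset$ and the triples $\{v_j^-,v_j,v_j^+\}$ are pairwise disjoint.

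We claim that $\{v_j,w_j\mid j\in J\}\cup\{a_i\mid i\notin J\}$ is independent. Let $j,l\in J$ be distinct, and let $i\notin J$.
\begin{itemize}
\item The edges $w_jw_l$ and $w_ja_i$ are excluded by \eqref{eq:basic}. The edge $v_ja_i$ is excluded because $v_j$ sees only $j$.
\item Suppose that $w_jv_l$ is an edge. Both $v_l^-$ and $v_l^+$ see $l$. We obtain the closing path of Lemma~\ref{lem:rules}(a), with $y=v_l^+$ if $a_j$ lies on $v_l\fw a_l$, and with $y=v_l$ otherwise.
\item If $a_j$ and $a_l$ lie on the same arc between $v_j$ and $v_l$, then Lemma~\ref{lem:rules}(b), applied to the other arc, excludes the edge $v_jv_l$. Otherwise, Lemma~\ref{lem:rules}(c) excludes it, with $y=v_j^+$ and $z=v_l^+$.
\end{itemize}
The set has size $m+|J|$, and therefore $|J|\leq s$.
\end{proof}

\begin{lemma}\label{lem:key}
$\displaystyle\sum_{j\text{ regular}}\bigl|N_\Gamma(E_j)\setminus(Y_j\cap Y_{j+1})\bigr|=\Oh(sm\log m)$.
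\end{lemma}

\begin{proof}
Let $j$ be regular. Apart from at most three vertices of $I_j$, every neighbor of $E_j$ lies in a sweep and is not flat. If such a neighbor also sees indices of both smaller and larger height than $j$, then it belongs to $Y_j\cap Y_{j+1}$. So the sum is at most $3m$ plus twice the number of first, last, and turning vertices of sweeps. It remains to show that there are $\Oh(sm\log m)$ turning vertices.

For each power of two $r$ with $1\leq r\leq(m+1)/2$, define two classes of heights,
\[
\{h\leq\tfrac{m+1}{2}\mid r\leq h<2r\}\qquad\text{and}\qquad\{h>\tfrac{m+1}{2}\mid r\leq m+1-h<2r\}.
\]
These $\Oh(\log m)$ classes partition $\{1,\ldots,m\}$ into sets of consecutive integers. By monotonicity, each sweep has $\Oh(\log m)$ turning vertices $v$ for which the heights of $f(v)$ and $g(v)$ are in different classes. This accounts for $\Oh(sm\log m)$ vertices.

Now fix a class with parameter $r$, and split the rows into $\lceil m/r\rceil$ groups of at most $r$ consecutive rows. Let $A$ be the set of turning vertices $v$ in one group such that the heights of $f(v)$ and $g(v)$ are both in the class. All heights in the class lie between $r$ and $m+1-r$. Hence, if $v\in A$ precedes $w\in A$ in the group, then neither $a_{f(v)}$ nor $a_{g(w)}$ lies on $v\fw w$.

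Keep every second vertex of $A$. Color the indices red and blue so that, for at least a quarter of the kept vertices $v$, the index $f(v)$ is red and $g(v)$ is blue. A random coloring achieves this in expectation, so such a coloring can be found by conditional expectations. By Lemma~\ref{lem:rules}(b), these at least $|A|/8$ vertices are independent. All heights they see are in the class, so together they see at most $2r$ indices. Adding $a_j$ for all other indices $j$, we get $|A|/8+m-2r\leq m+s$. Thus $|A|\leq8(2r+s)$, and the class accounts for $\Oh(sm)$ turning vertices in total.
\end{proof}

We return to $G$. Fix a non-Hamiltonian cycle $C_0$ and a $(\kappa+k)$-skeleton $W_0$ of $V(C_0)$. A cycle is \emph{improving} if it contains $W_0$ and a vertex $v\notin V(C_0)$. By Lemma~\ref{lem:insert} with $U=V(C_0)$ and $U'=U\cup\{v\}$, an improving cycle yields a cycle longer than $C_0$.

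\begin{lemma}\label{lem:dense}
In polynomial time, one can find either an improving cycle, or a linear forest $F$ with $p\geq\kappa-\Oh(\lambda^2)$ paths and a family $\cQ$ of $p+1$ pairwise disjoint and nonadjacent cliques of $G-V(F)$ with the following properties. Here $T$ is the set of ends of the paths of $F$.
\begin{itemize}
\item[(i)] Together, $F$ and the cliques contain $W_0$ and a vertex outside $C_0$.
\item[(ii)] $|T|\leq\kappa+k+5$.
\item[(iii)] $|T\setminus N_G(Q^q)|\leq\kappa/50$ for all $q\in Q\in\cQ$, and every vertex of $T$ is adjacent to all but at most $\kappa/50$ cliques of $\cQ$.
\item[(iv)] There are two cliques of $G$ that together contain all neighbors of $\bigcup\cQ$ outside $F$.
\end{itemize}
\end{lemma}

\begin{proof}
We argue as if no improving cycle exists. This assumption, like condition (i) for frames, is applied only to polynomially many explicitly constructed cycles and paths. The algorithm checks them and stops if it obtains an improving cycle.

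\medskip\noindent\textbf{The first frame.}
Let $H$ be a component of $G-V(C_0)$. A path in $G-V(H)$ that contains $W_0$ and joins two distinct neighbors of $H$ can be completed through $H$ to an improving cycle. In particular, no two neighbors of $H$ are consecutive on $C_0$, so $H$ has at least $\kappa$ neighbors. Therefore $(G-V(H),C_0,N_G(V(H)),W_0)$ is a frame with slack $k$, and it has at most $\kappa+k$ ports.

By Lemmas~\ref{lem:regular} and~\ref{lem:key}, there are regular indices $j-1$ and $j$ such that $E_{j-1}$ and $E_j$ have $\Oh(k\log\kappa)$ neighbors outside $Y_j$. Neither set has a neighbor in $H$, so each has at least $\kappa$ neighbors in the frame. By Lemma~\ref{lem:Y}, $|Y_j|\leq\kappa+k$. Hence
\[
X^*=N_G(E_{j-1})\cap N_G(E_j)\cap Y_j\qquad\text{has size at least }\kappa-\Oh(k\log\kappa).
\]
Put $t=z_j$, $t'=z_{j-1}$, $O_1=E_j\setminus\{t\}$, $O_2=E_{j-1}\setminus\{t'\}$, and $O=O_1\cup O_2$. The sets $O_1$ and $O_2$ are disjoint, possibly empty, cliques. Let $P$ be the path that follows $C_0$ forward from $t$ to $x_{j-1}$, passes through $H$ to $x_j$, and follows $C_0$ backward to $t'$. It avoids $O$, and it contains $V(C_0)\setminus O$ and some vertex $h^*\in V(H)$. The vertices of $X^*$ are internal vertices of $P$. By \eqref{eq:enter}, we can join $t$ to any $y\in X^*$ by a path whose interior lies in $O_1$ and includes $O_1\cap V(C_0)$. The same holds for $t'$ and $O_2$.

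\medskip\noindent\textbf{The second frame.}
Construct $\Gamma$ from $G-O$ by adding a path $t'w'u'x_0uwt$ with five new vertices, and making $u$ and $u'$ adjacent to all of $X^*$. Let $C$ be the union of this path and $P$, oriented so that $u$ follows $x_0$. Put
\[
X=X^*\cup\{x_0\},\qquad W=(W_0\setminus O)\cup\{h^*,w',u',x_0,u,w\}.
\]
Any closing path would \emph{lift} to an improving cycle, as follows. It contains $uwt$ and $u'w't'$, because $w$ and $w'$ have degree two and are not ports. If $x_0$ is internal, the path has the form $y\cdots t\,w\,u\,x_0\,u'\,w'\,t'\cdots y'$. We delete the new vertices, join $t$ to $y'$ through $O_1$, and join $t'$ to $y$ through $O_2$. If $x_0$ is an end, then by symmetry the path begins with $x_0u$. It ends at some $y\in X^*$ and uses an edge $u'y'$ with $y'\in X^*$. We delete the new vertices and join $t$ to $y$ and $t'$ to $y'$ in the same way.

Thus $(\Gamma,C,X,W)$ is a frame. We have $m\leq\alpha(\Gamma)\leq\kappa+k+5$, so its slack is $\Oh(k\log\kappa)$. \emph{From now on, all notation refers to this frame.} Reversing $C$ gives another frame. Its sets at the end $b_j$ of $I_j$ are denoted by $B'_j$ and $E'_j$. An index $j$ is \emph{inner} if $1\leq j\leq m-2$. For such $j$, the set $I_j\cup E_j\cup E'_j$ and its neighbors in $\Gamma$ consist of vertices of $G$.

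\begin{claim}\label{cl:O}
For all but at most four inner indices $j$, each of $E_j$ and $E'_j$ has at most four neighbors in $O$ in the graph $G$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:O}]
By symmetry, it suffices to exclude two inner indices $i\neq j$ such that each of $E_i$ and $E_j$ has at least three neighbors in $O_1$. Lift the path \eqref{eq:basic}, treating $a_ja_i$ as an edge. The resulting cycle meets $O_1$ in a single, possibly empty, subpath. Choose neighbors $o_i,o_j\in O_1$ of $E_i$ and $E_j$ that are not ends of this subpath. Since $O_1$ is a clique, we can remove them from the subpath if they lie on it. Now replace $a_ja_i$ by $a_jo_jo_ia_i$, or by $a_jo_ia_i$ if $o_i=o_j$, using \eqref{eq:enter}. This gives an improving cycle.
\end{proof}

Let $J$ be the set of inner indices that are regular in both orientations and are not exceptions in Claim~\ref{cl:O}. It misses $\Oh(k\log\kappa)$ indices. For $j\in J$, we have $|N_G(E_j)|\geq\kappa$ and $|Y_j|\leq\kappa+k+5$. So Lemma~\ref{lem:key} bounds the symmetric differences:
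\begin{equation}\label{eq:sym}
\sum_{j\in J}\bigl|N_G(E_j)\,\triangle\,Y_j\bigr|=\Oh(\lambda\kappa).
\end{equation}
The same holds in the reversed frame.

Call a pair of indices $i<l$ \emph{linked} if $2\leq i<l\leq m-2$, the port $x_i$ is adjacent to $E_l$, and the port $x_l$ is adjacent to $E'_{i-1}$. For $1\leq i<l$ we have $x_i\in Y_l$, because $x_i$ is adjacent to both $a_0=u$ and $a_i$. The symmetric statement holds in the reversed frame, with $u'$ in place of $u$. By \eqref{eq:sym}, all but $\Oh(\lambda\kappa)$ pairs are linked. An index $j\in J$ is \emph{typical} if each of $j$ and $j+1$ is in fewer than $m/4$ pairs that are not linked. All but $\Oh(\lambda)$ indices are typical.

\begin{claim}\label{cl:chord}
If $j\neq l$ are typical, then no edge and no outer component joins $a_j$ and $b_l$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:chord}]
First, let $l<j$ be arbitrary inner indices. An edge $b_la_j$ would give the closing path $x_{l+1}\fw x_j\;u\fw b_l\;a_j\fw x_0$. Reordering $I_l$ and $I_j$, we see that no edge and no outer component joins $B'_l$ and $B_j$. In particular,
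\begin{equation}\label{eq:disj}
E'_l\cap E_j=\emptyset\qquad\text{for inner indices }l<j.
\end{equation}
Now let $j<l$ be typical, and write $b_la_j$ for the assumed connection. If it uses an outer component, this component lies in $E_j\cap E'_l$. We find a closing path in each of three cases.

\smallskip\noindent\textbf{Case 1.} $j\geq m/3$. There is a linked pair $i<l$ with $i\leq j$. Take
\[
x_{l+1}\fw b_{i-1}\;x_l\bw a_j\;b_l\bw a_l\;x_i\fw x_j .
\]
The virtual edges $b_{i-1}x_l$ and $a_lx_i$ use $E'_{i-1}$ and $E_l$. These sets are disjoint by \eqref{eq:disj}, and both are disjoint from $E_j\cap E'_l$.

\smallskip\noindent\textbf{Case 2.} $l\leq2m/3$. There is a linked pair $j+1<i$ with $i>l$. Take
\[
x_{l+1}\fw x_i\;b_j\bw a_j\;b_l\bw x_{j+1}\;a_i\fw x_j .
\]
The virtual edges use $E'_j$ and $E_i$, which are again disjoint from each other and from $E_j\cap E'_l$.

\smallskip\noindent\textbf{Case 3.} $l-j>m/3$. There is a linked pair $j<i$ with $i\leq l$. Take $x_{l+1}\fw x_j\;a_i\fw b_l\;a_j\fw x_i$, whose only virtual edge uses $E_i$.
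\end{proof}

Let $Q_j$ be the union of $I_j$ and all outer components adjacent to $I_j$. Call $j$ \emph{full} if it is typical and $Q_j$ is a clique. The next claim uses an observation that also appears in~\cite{FGJKSS}: among $\ell$ nonempty sets that are pairwise disjoint and nonadjacent, at most $\alpha(G)-\ell$ are not cliques.

\begin{claim}\label{cl:full}
All but $\Oh(\lambda)$ indices are full. The cliques $Q_j$ of full indices are pairwise disjoint and nonadjacent.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:full}]
By \eqref{eq:basic} in both orientations and by Claim~\ref{cl:chord}, the sets $\{a_j,b_j\}$ of typical indices are pairwise nonadjacent. So all but $\Oh(\lambda)$ of them are cliques. If $a_j$ is adjacent to $b_j$, then (R1) gives $I_j\setminus\{b_j\}\subseteq K_j$. Symmetrically, $I_j\setminus\{a_j\}$ is a clique, and hence so is $I_j$.

Let $j\neq l$ be typical indices for which $I_j$ and $I_l$ are cliques. A pair of vertices from $I_j\times I_l$ lies in $B_j\times B_l$, or lies in $B'_j\times B'_l$, or is one of $(a_j,b_l)$ and $(b_j,a_l)$. In no case is it joined by an edge or by an outer component. Thus the corresponding sets $Q_j$ are pairwise disjoint and nonadjacent, and all but $\Oh(\lambda)$ of them are cliques.
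\end{proof}

\begin{claim}\label{cl:ports}
$\sum_{j\text{ full}}\bigl(|N_G(E_j)\setminus X|+|N_G(E'_j)\setminus X|\bigr)=\Oh(\lambda^2\kappa)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:ports}]
By symmetry and \eqref{eq:sym}, it suffices to show that $N_G(E_j)\cap Y_j$ contains $\Oh(\lambda^2)$ non-ports for every full $j$. At most three of them are in $I_j$. The others are in the $\Oh(\lambda)$ intervals $I_i$ for which $i$ is not full. Fix such an $i$, and let
\[
A=\{y^-\mid y\in N_G(E_j)\cap Y_j\cap I_i\}\subseteq I_i .
\]
This set is independent by Lemma~\ref{lem:Y}. Let $l\neq j$ be full. If $a_l$ lies on $b_i\fw a_j$, then $a_l$ has no neighbor in $A$ by Lemma~\ref{lem:rules}(a). Otherwise, $b_l$ has no neighbor $y^-\in A$, because of the closing path $x_j\bw y\;a_j\fw b_l\;y^-\bw x_{l+1}$. Hence $A$ extends to an independent set of $\Gamma$ by one vertex for each full $l\neq j$. Therefore $|A|=\Oh(\lambda)$.
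\end{proof}

Discard the $\Oh(\lambda^2)$ full indices $j$ for which $E_j$ or $E'_j$ has more than $\kappa/100$ neighbors outside $X$. Consider a remaining index $j$ and $q\in Q_j$. If $|Q_j|=1$, then $Q_j^q=E_j$. Otherwise, one of the subsets $E_j\setminus\{q\}$ and $E'_j\setminus\{q\}$ of $Q_j^q$ is nonempty. In both cases we obtain a subset of $Q_j^q$ with at least $\kappa$ neighbors in $G$, of which at most $\kappa/100+1$ are outside $X^*$. So $|X^*\setminus N_G(Q_j^q)|\leq\kappa/50$.

Claim~\ref{cl:ports} also implies $\sum_{j\text{ full}}|X^*\setminus N_G(E_j)|=\Oh(\lambda^2\kappa)$. Thus only $\Oh(\lambda^2)$ ports are nonadjacent to more than $\kappa/50$ of the remaining cliques. Discard $j$ if $x_j$ or $x_{j+1}$ is such a port, and let $\cQ$ consist of the cliques $Q_j$ that are left.

Choose one $Q_i\in\cQ$. The path $x_{i+1}\fw x_i$ has $x_0$ as an internal vertex, and the lifting construction turns it into a cycle of $G$. Delete from this cycle the intervals $I_j$ of all other cliques of $\cQ$, and let $F$ be the resulting linear forest. It has $|\cQ|-1$ paths, and their ends are ports next to deleted intervals. This gives (ii) and (iii). Together, $F$ and the cliques contain $V(C_0)\cup\{h^*\}$, and all neighbors of the cliques lie in $V(F)\cup O_1\cup O_2$. This gives (i) and (iv).
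\end{proof}

\section{Covering Paths and Cliques by a Cycle}\label{sec:cover}

We now prove the routing property. It is the counterpart of the covering lemma for dense bipartite graphs in~\cite{FGSS-EG}, and the proof follows the same plan: join the prescribed paths by short connections, and then extend the cycle. The additional difficulty is that one side consists of cliques, which must be entered and left at different vertices.

\begin{lemma}\label{lem:route}
Let $\cP$ be a family of $p\geq100$ paths and $\cQ$ a family of $p$ cliques, all pairwise disjoint. Suppose that
\begin{itemize}
\item[(i)] for all $q\in Q\in\cQ$, at least $\frac{19}{20}p$ paths of $\cP$ are trivial and adjacent to $Q^q$;
\item[(ii)] each of the $2p$ ends of the paths is adjacent to at least $\frac{9}{10}p$ cliques, apart from at most $\frac{1}{20}p$ exceptional ends;
\item[(iii)] the exceptional ends can be assigned distinct adjacent cliques.
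\end{itemize}
Then a cycle through all vertices of the paths and cliques can be found in polynomial time.
\end{lemma}

\begin{proof}
Choose $g=\lceil p/8\rceil$ paths, including all nontrivial paths and all paths with an exceptional end. Assign distinct adjacent cliques to their $2g$ ends, first by (iii) and then greedily by (ii). Orient the chosen paths and arrange them cyclically. Let $x$ be the last vertex of one of them and $x'$ the first vertex of the next, and let $q\in Q$ and $q'\in Q'$ be their neighbors in the assigned cliques. By (i), at least $\frac{9}{10}p>2g$ trivial paths are adjacent to both $Q^q$ and $(Q')^{q'}$. Take an unused one, say $y$, and join $x$ to $x'$ through all of $Q$, then $y$, and then all of $Q'$. We obtain a cycle on which $2g$ paths alternate with $2g$ cliques.

The remaining $p-2g$ paths are trivial and not exceptional. Consider the bipartite adjacency graph between them and the remaining cliques. Every vertex misses at most $p/10$ vertices of the other side, which is less than half of that side. By Hall's theorem, there is a perfect matching.

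We insert the matched pairs $(x,Q)$ one at a time, keeping the cycle alternating. Let $q\in Q$ be a neighbor of $x$. The cycle contains at least $p/4$ cliques. At most $p/10$ of them are not adjacent to $x$. At most $2\cdot p/20$ of them are next to a path that is nontrivial or not adjacent to $Q^q$. So some clique $Q'$ on the cycle contains a neighbor $q'$ of $x$ and lies between two trivial paths $y$ and $y'$ adjacent to $Q^q$. At least one end of the subpath through $Q'$ belongs to $(Q')^{q'}$, say the end next to $y'$. Replace this subpath by going from $y$ through all of $Q$ to $q$, then to $x$, and then from $q'$ through all of $Q'$ to $y'$.
\end{proof}

As a first application, we separate most of the cliques from the rest of the graph.

\begin{lemma}\label{lem:sep}
In polynomial time, one can find either an improving cycle, or a set $S^*$ with $|S^*|\leq n/2$ and $|S^*|\leq\kappa+\Oh(\lambda^2)$ such that at least $\kappa-\Oh(\lambda^2)$ components of $G-S^*$ are cliques.
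\end{lemma}

\begin{proof}
Let $F$, $\cQ$, $T$, and $p$ be given by Lemma~\ref{lem:dense}. Only $|T|-p=\Oh(\lambda^2)$ paths of $F$ are nontrivial. Suppose that we alter or add a constant number of paths, without losing a vertex, so that the numbers of paths and cliques become equal. Suppose also that the ends outside $T$ are adjacent to distinct cliques. Then Lemma~\ref{lem:route} applies and gives an improving cycle. We call such a modification a \emph{repair}, and we stop whenever we meet one.

Take a maximal matching $(y_1,Q_1),\ldots,(y_\ell,Q_\ell)$ in the adjacency graph between $V(F)\setminus T$ and $\cQ$, and put $S^*=T\cup\{y_1,\ldots,y_\ell\}$. Orient the paths of $F$, and let $y'_i$ be the successor of $y_i$. We may assume the following.
\begin{enumerate}
\item No edge of $F$ has both ends in $S^*$. Otherwise, deleting this edge is a repair.
\item The vertex $y'_i$ is adjacent to no clique of $\cQ$ other than $Q_i$. Otherwise, deleting $y_iy'_i$ is a repair.
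\item The vertex $y'_i$ has a non-neighbor in $Q_i$. Otherwise, inserting $Q_i$ between $y_i$ and $y'_i$, and removing it from $\cQ$, is a repair.
\item For $i\neq j$, the vertices $y'_i$ and $y'_j$ are not adjacent. Otherwise, replacing $y_iy'_i$ and $y_jy'_j$ by $y'_iy'_j$ is a repair.
\end{enumerate}
By items 2--4, the vertices $y'_1,\ldots,y'_\ell$, together with a suitable vertex of each clique, are independent. Hence $\ell\leq\kappa+k-p=\Oh(\lambda^2)$, and $|S^*|\leq\kappa+\Oh(\lambda^2)$.

Suppose that two cliques of $\cQ$ have neighbors $o,o'\notin V(F)$ in the same clique from Lemma~\ref{lem:dense}(iv). Then adding the path with vertex set $\{o,o'\}$ is a repair. So at most two cliques of $\cQ$ have a neighbor outside $F$. By the maximality of the matching, every other unmatched clique is a component of $G-S^*$.

Finally, item 1 gives $|V(F)\setminus S^*|\geq|S^*|-p$, and the cliques contain more than $p$ further vertices. Thus $n\geq2|S^*|$.
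\end{proof}

\section{Rerouting Path Covers to the Separator}\label{sec:reroute}

Following~\cite{FGSS-EG}, we call a path an \emph{$S$-segment} if its ends are in $S$ and it has internal vertices, none of which is in $S$. The ends of a path cover of $G-S$ need not have neighbors in $S$. We show that high connectivity lets us correct this without adding paths.

\begin{lemma}\label{lem:segments}
Let $R$ and $S$ be disjoint vertex sets with $N_G(R)\subseteq S$ and $|S|\geq\kappa$, and let $L\subseteq S$. Let $b\geq1$ be an integer with $\alpha(G[R])\leq b$, $|L|\leq b$, and $15b^3<\kappa$. Given a path cover of $G[R]$ with $r\leq b$ paths, in polynomial time one can find $r$ disjoint $S$-segments whose ends avoid $L$ and whose internal vertices are exactly the vertices of $R$.
\end{lemma}

\begin{proof}
Let $W$ be a $2b$-skeleton of $R$. Then $|W|\leq b(2b+1)$. Mark the vertices of $W$ and the ends of the paths, so that at most $5b^2$ vertices are marked. Replace every subpath between consecutive marked vertices by a shortest path between them within the vertex set of that subpath. An induced path in $G[R]$ has at most $2b$ vertices. So we obtain $r$ disjoint paths that contain $W$ and have at most $10b^3$ vertices in total.

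We extend the $2r$ ends one at a time. For an end $v$, delete from $G$ the set $L$ and all vertices of the current paths except $v$. Extend the path by a shortest path from $v$ to $S$ in the remaining graph. Apart from its last vertex, such a shortest path is an induced path in $G[R]$, so it adds at most $2b$ vertices. Hence we never delete more than $10b^3+4b^2+b<\kappa$ vertices. The remaining graph is therefore connected and meets $S$, and the extension exists.

We now have $r$ disjoint $S$-segments that contain $W$, with ends outside $L$ and internal vertices in $R$. Since $2b\geq\alpha(G[R])+r$, Lemma~\ref{lem:insert} with $U=U'=R$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:final}
Given a set $S^*$ as in Lemma~\ref{lem:sep}, in polynomial time one can find $S\subseteq S^*$ with $|S|\geq\kappa$ such that every path cover of $G-S$ with at most $|S|$ paths can be turned into a Hamiltonian cycle of $G$ in polynomial time.
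\end{lemma}

\begin{proof}
Choose a positive integer $d=\Oh(\lambda^2)$ such that $|S^*|\leq\kappa+d$ and $G-S^*$ has a family $\cQ^*$ of exactly $\kappa-d$ components that are cliques. Each of them is adjacent to all but at most $d$ vertices of $S^*$. Call a vertex of $S^*$ \emph{low} if it is nonadjacent to more than $\kappa/20$ cliques of $\cQ^*$. There are at most $20d$ low vertices. We start with $S=S^*$ and $\cQ=\cQ^*$ and perform two steps.
\begin{enumerate}
\item Remove from $\cQ$ exactly $2d$ cliques of size at least two, or all such cliques if there are fewer.
\item While some nonempty set $L'\subseteq S$ of low vertices is adjacent to fewer than $2|L'|$ cliques of $\cQ$, remove $L'$ from $S$ and remove these cliques from $\cQ$.
\end{enumerate}
The second step is the usual expansion argument from kernelization~\cite[Chapter~2]{book}, and it is carried out by bipartite matching. Let $L$ be the set of low vertices left in $S$. By Hall's theorem, we can assign two adjacent cliques of $\cQ$ to each vertex of $L$, using no clique twice. At most $42d$ cliques have been removed. Each remaining clique is a component of $G-S$, and hence $|S|\geq\kappa$.

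Put $R=V(G)\setminus(S\cup\bigcup\cQ)$ and $r=|S|-|\cQ|$. Then
\[
r\leq2d+|\cQ^*\setminus\cQ|\leq44d\qquad\text{and}\qquad\alpha(G[R])\leq\kappa+k-|\cQ|\leq k+43d .
\]
Moreover, $|R|\geq r$. Indeed, if the first step removed $2d$ cliques, then $|R|\geq2d+|\cQ^*\setminus\cQ|$. Otherwise, all cliques of $\cQ$ are single vertices, and $|R|=n-|S|-|\cQ|\geq r$ because $n\geq2|S|$.

Consider a path cover of $G-S$ with at most $|S|$ paths. Every clique of $\cQ$ contains at least one of them, so at most $r$ paths cover $R$. Since $|R|\geq r$, we can split these into exactly $r$ paths. Apply Lemma~\ref{lem:segments} with $b=k+44d$; note that $15b^3=\Oh(\lambda^6)$ is less than $\kappa$. Let $\cP$ consist of the resulting $r$ segments and the other $|S|-2r$ vertices of $S$, taken as trivial paths. Then $|\cP|=|\cQ|$, and the paths and cliques partition $V(G)$.

It remains to check the conditions of Lemma~\ref{lem:route} for $p=|\cQ|$. Each $Q^q$ has at least $\kappa-1$ neighbors in $S$, and at least $\kappa-1-2r\geq\frac{19}{20}p$ of them are trivial paths. An end that is not low misses at most $\kappa/20\leq p/10$ cliques. The at most $40d$ low ends have been assigned distinct cliques. So Lemma~\ref{lem:route} yields a Hamiltonian cycle.
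\end{proof}

\section{Proofs of the Main Results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Start with any cycle $C_0$ of $G$. While it is not Hamiltonian, apply Lemma~\ref{lem:sep}. If we get an improving cycle, we use Lemma~\ref{lem:insert} to replace $C_0$ by a longer cycle. After at most $n$ rounds, we have outcome (i) or a set $S^*$. In the latter case, Lemma~\ref{lem:final} gives the set $S$ of outcome (iii). If the bound $\alpha(G)\leq\kappa+k$ is violated at any point, including during the conversion of a path cover, we obtain outcome (ii), as explained in Section~\ref{sec:prelim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $\kappa=\kappa(G)$. If $\kappa<ck^7$, Proposition~\ref{prop:alpha} with $\ell=\kappa+k+1=\Oh(k^7)$ solves the problem within the stated time.

Otherwise, apply Theorem~\ref{thm:reduction}. Outcomes (i) and (ii) solve the problem, so suppose that we get a set $S$ as in (iii). Run the algorithm of Proposition~\ref{prop:GM} on $G-S$ with parameter $k$, and let $p$ be the number of paths it returns.

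\medskip\noindent\textbf{Case 1.} $p\leq|S|$. By (iii), we obtain a Hamiltonian cycle or an independent set of size $\kappa+k+1$.

\medskip\noindent\textbf{Case 2.} $p>|S|$ and the cover is reported to be minimum. Deleting $S$ from a Hamiltonian cycle would leave at most $|S|$ paths. So we report that $G$ is not Hamiltonian.

\medskip\noindent\textbf{Case 3.} $p>|S|$ and an independent set is returned. Its size is at least $p+k\geq\kappa+k+1$.

\medskip
Apart from one call to Proposition~\ref{prop:alpha} or Proposition~\ref{prop:GM}, the algorithm runs in polynomial time.
\end{proof}

We finish with the hardness result.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from \textsc{Hamiltonian Path}. Given an $n$-vertex graph $G$, put $q=n^{\lceil1/\varepsilon\rceil}$. Construct $G'$ by adding first $q$ isolated vertices and then $q+1$ universal vertices. Then $\kappa(G')=q+1$ and $\alpha(G')\leq q+n\leq\kappa(G')+\kappa(G')^\varepsilon$. The graph $G'$ is Hamiltonian if and only if $G$ and the $q$ isolated vertices can be covered by $q+1$ disjoint paths. This holds exactly when $G$ has a Hamiltonian path.
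\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ}
A.~Bigalke and H.~A. Jung.
\"Uber Hamiltonsche Kreise und unabh\"angige Ecken in Graphen.
\emph{Monatsh. Math.}, 88:195--210, 1979.

\bibitem{Bondy}
J.~A. Bondy.
A remark on two sufficient conditions for Hamilton cycles.
\emph{Discrete Math.}, 22:191--193, 1978.

\bibitem{CE}
V.~Chv\'atal and P.~Erd\H{o}s.
A note on Hamiltonian circuits.
\emph{Discrete Math.}, 2:111--113, 1972.

\bibitem{book}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DNS}
P.~Dankelmann, T.~Niessen, and I.~Schiermeyer.
On path-tough graphs.
\emph{SIAM J. Discrete Math.}, 7:571--584, 1994.

\bibitem{FGJKSS}
F.~V. Fomin, P.~A. Golovach, N.~Jedli\v{c}kov\'a, J.~Kratochv\'il, D.~Sagunov, and K.~Simonov.
Path cover, Hamiltonicity, and independence number: An FPT perspective.
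In \emph{STOC 2026}. Full version: arXiv:2403.05943.

\bibitem{FGSS-Dirac}
F.~V. Fomin, P.~A. Golovach, D.~Sagunov, and K.~Simonov.
Algorithmic extensions of Dirac's theorem.
In \emph{SODA 2022}.

\bibitem{FGSS-EG}
F.~V. Fomin, P.~A. Golovach, D.~Sagunov, and K.~Simonov.
Longest cycle above Erd\H{o}s--Gallai bound.
arXiv preprint, 2022.

\bibitem{Haggkvist}
R.~H\"aggkvist.
On the structure of non-Hamiltonian graphs I.
\emph{Combin. Probab. Comput.}, 1:27--34, 1992.

\bibitem{JKN}
B.~M.~P. Jansen, L.~Kozma, and J.~Nederlof.
Hamiltonicity below Dirac's condition.
In \emph{WG 2019}. arXiv:1902.01745.

\bibitem{Ore}
O.~Ore.
Note on Hamilton circuits.
\emph{Amer. Math. Monthly}, 67:55, 1960.

\bibitem{OS}
K.~Ota and M.~Sanka.
Some conditions for hamiltonian cycles in 1-tough $(K_2\cup kK_1)$-free graphs.
arXiv:2210.10408, 2022.

\bibitem{Posa}
L.~P\'osa.
Hamiltonian circuits in random graphs.
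\emph{Discrete Math.}, 14:359--364, 1976.

\end{thebibliography}

\end{document}
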